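# The critical exponent of the Riesz projection on the polytorus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brevig, Llinares and Seip conjectured that the largest $p$ for which the Riesz projection is a contraction from $L^q(\mathbb T^d)$ to $L^p(\mathbb T^d)$ is $2+2/\bigl(d+\frac{2}{q-2}\bigr)$. This is known for $d=1,2$. We show that the formula fails for every $d\ge3$ and every $q\ne2$ in its range. We also prove that it becomes correct, up to absolute constants and uniformly in $q$, when $d$ is replaced by $\sqrt d$. In particular, the dual of the $H^1(\mathbb T^d)$ norm dominates the $H^p$ norm exactly up to an exponent with $p-2\asymp d^{-1/2}$.

## 1. Introduction

Integrals over tori are taken with respect to normalized Haar measure, and $\|f\|_0=\exp\int\log|f|$. Let $P_j$ be the projection onto nonnegative frequencies in the variable $z_j$. The Riesz projection on $\mathbb T^d$ is $P=P_1\cdots P_d$.

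For $1<q\le\infty$ and $p\geq0$, call $(q,p)$ *$d$-contractive* if $\|P\psi\|_p\le\|\psi\|_q$ for all $\psi\in L^q(\mathbb T^d)$. The *critical exponent* and the *minimal admissible exponent* are
$$
\mathfrak p_d(q)=\sup\{p\ge0:(q,p)\text{ is $d$-contractive}\},\qquad
\mathfrak q(d)=\inf\{q>1:\mathfrak p_d(q)\ge0\},
$$
with $\mathfrak p_d(q)=-1$ if the first set is empty.

The critical exponent is related to the idea of Kovalev and Yang [KY] of describing the Fourier coefficients of bounded functions by the dual Hardy norm
$$
\|\varphi\|_{H^1_*}=\sup\{|\langle \varphi,g\rangle|:\|g\|_{H^1}\le1\},
$$
and comparing it with a Hardy norm of *non-conjugate* exponent. For $\varphi=\alpha z_1+\beta z_2$ they proved $\|\varphi\|_4\le\|\varphi\|_{H^1_*}\le1.01\|\varphi\|_4$. By the Hahn–Banach theorem, $\|\varphi\|_{H^1_*}=\min\{\|\psi\|_\infty:P\psi=\varphi\}$. So $\mathfrak p_d(\infty)$ is the exponent that must replace $4$ in their lower bound when $\varphi$ ranges over all polynomials in $d$ variables.

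### Previous results

For real $\kappa>0$, put
$$
a_\kappa(q)=2+\cfrac{2}{\kappa+\cfrac{2}{q-2}}\qquad\Bigl(\frac{2\kappa}{\kappa+1}\le q\le\infty\Bigr),
$$
with $a_\kappa(2)=2$. Put $a_\kappa(q)=-1$ for $q<2\kappa/(\kappa+1)$. Thus $a_1(q)=4/q'$ and $a_2(q)=4-q'$, where $q'$ is the conjugate exponent.

- Marzo and Seip [MS] introduced the problem and proved $\mathfrak p_1(\infty)=4$.
- Brevig, Ortega-Cerdà, Seip and Zhao [BOSZ] proved $\mathfrak p_1\le a_1$ and conjectured equality. Fu and Li [FL] proved equality in 2026.
- Brevig, Llinares and Seip [BLS] proved $\mathfrak p_2\le a_2$ and showed that the one-variable inequality iterates. With [FL], this gives $\mathfrak p_2=a_2$ and $\mathfrak p_d\ge a_d$. Castaño-Marín [C] found the equality cases in these inequalities.
- Konyagin, Queffélec, Saksman and Seip [KQSS] proved $\mathfrak p_d(q)\to2$ as $d\to\infty$ for $q\ge2$, with no effective rate.

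The *critical exponent conjecture* of [BLS] asserts that $\mathfrak p_d=a_d$ for all $d$. Its authors cautioned that new phenomena might occur for $d\ge3$. They also expected that $\mathfrak q(d)\to2$. To our knowledge, the best explicit bounds for $d\ge3$ were $a_d\le \mathfrak p_d\le a_2$. In particular,
$$
2+\frac2d\le\mathfrak p_d(\infty)\le3,\qquad \frac43\le\mathfrak q(d)\le\frac{2d}{d+1}.
$$

### New results

**Theorem 1.** *Let $d\ge3$. Then $\mathfrak p_d(q)>a_d(q)$ for every $q\in[\frac{2d}{d+1},\infty]\setminus\{2\}$. Moreover, $\mathfrak q(d)<\frac{2d}{d+1}$.*

Hence the conjecture holds if and only if $d\le2$.

**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $d\ge1$ and $1<q\le\infty$,*
$$
a_{C\sqrt d}(q)\le\mathfrak p_d(q)\le a_{c\sqrt d}(q).
$$
*In particular,*
$$
\frac{2}{C\sqrt d}\le\mathfrak p_d(\infty)-2\le\frac{2}{c\sqrt d},\qquad
\frac{2}{1+C\sqrt d}\le2-\mathfrak q(d)\le\frac{2}{1+c\sqrt d}.
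$$

One may take $C=1025$. We have not optimized the constants, and we do not determine the exact value of $\mathfrak p_d(q)$ for $d\ge3$.

Section 3 proves the lower bound in Theorem 2. Section 4 proves the upper bound by working in a finite-dimensional space of polynomials. It is a tensor power of the space of quadratics used in [BLS]. Sections 5 and 6 prove Theorem 1, using the subharmonic function of [FL].

## 2. Preliminaries

Let $\tau(q)=q/(q-2)$, with $\tau(\infty)=1$. This is a decreasing bijection from $[0,2)$ onto $(-\infty,0]$ and from $(2,\infty]$ onto $[1,\infty)$. For $q\neq 2$,
$$
\tau(q')=-\tau(q),\qquad \tau(a_\kappa(q))=\tau(q)+\kappa\quad\text{if }a_\kappa(q)\ge0. \tag{2.1}
$$

For $z\in\mathbb C$ and $r\ge0$, put
$$
E_r(z)=\int_1^{|z|}t^{r-1}\,dt.
$$
Thus $E_r(z)=(|z|^r-1)/r$ for $r>0$, and $E_0(z)=\log|z|$. This quantity increases with $r$, strictly unless $|z|=1$. We use four facts.

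**(F1)** For $0\le p\le q<\infty$, the pair $(q,p)$ is $d$-contractive if and only if $\int E_p(P\psi)\le\int E_q(\psi)$ for all $\psi$. This follows from $\int E_r(f)=E_r(\|f\|_r)$: use $E_p\le E_q$ in one direction, and normalize $\|\psi\|_q=1$ in the other. For $p>0$ it suffices to test trigonometric polynomials, since $P$ is bounded on $L^q$.

**(F2)** Contractivity persists when $q$ increases, $p$ decreases, or $d$ decreases.

**(F3)** For $1\le p<\infty$, the pair $(q,p)$ is $d$-contractive if and only if $(p',q')$ is, since $P$ is self-adjoint.

**(F4)** We have $\mathfrak p_1=a_1$ [BOSZ, FL, MS]. The pair $(q,a_d(q))$ is $d$-contractive for $q>2d/(d+1)$, by this and [BLS, Lemma 10].

## 3. The lower bound in Theorem 2

Let $q=2+\varepsilon$ with $0<\varepsilon\le1/34$. For $\lambda>0$, set
$$
N_\lambda(z)=\int_0^{|z|}t\bigl((t/\lambda)^\varepsilon-1\bigr)_+\,dt,\qquad K=\frac1{1-17\varepsilon}\le e^{34\varepsilon}.
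$$
The function $N_\lambda$ vanishes below height $\lambda$. The next lemma shows that each coordinate projection raises this height only slightly, with errors that add up by orthogonality.

**Lemma 3.** *For every trigonometric polynomial $\psi$ on $\mathbb T^d$ and every $\lambda>0$,*
$$
\int N_{K^d\lambda}(P\psi)\le\int N_\lambda(\psi)+\frac14\|\psi-P\psi\|_2^2 .
$$

*Proof.* The functions $(I-P_j)P_{j-1}\cdots P_1\psi$ are orthogonal and sum to $\psi-P\psi$. By Fubini's theorem and iteration, it therefore suffices to treat $d=1$. Since $N_\lambda(z)=\lambda^2N_1(z/\lambda)$, we may take $\lambda=1$.

Let $w(z)=\max(1,|z|)$. The gradient of $N_1$ is $z(w(z)^\varepsilon-1)$, which is locally Lipschitz. Off the unit circle, the Hessian is at least $w(z)^\varepsilon-1$ times the identity. Hence
$$
N_1(z+h)-N_1(z)-\operatorname{Re}\bigl(z(w(z)^\varepsilon-1)\bar h\bigr)\ge|h|^2\int_0^1(1-s)\bigl(w(z+sh)^\varepsilon-1\bigr)\,ds. \tag{3.1}
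$$
Let $h\neq0$ and $a=|z|/(2|h|)$. For $s\in[0,1]\setminus(a,3a)$ we have $|z+sh|\ge|z|/2$, so $w(z+sh)^\varepsilon\ge w(z)^\varepsilon/2$. The integral of $1-s$ over $(a,3a)\cap[0,1]$ equals $2a-4a^2\le1/4$ if $a\le1/3$, and is at most $2/9$ otherwise. The integrand in (3.1) is nonnegative, so the right side of (3.1) is at least
$$
|h|^2\Bigl(\frac{w(z)^\varepsilon}{8}-\frac14\Bigr). \tag{3.2}
$$

Now put $f=P\psi$, $h=\psi-f$, $w=\max(1,|f|)$ and $u=w-1$. Let $\tilde u$ be the conjugate function of $u$. As in the method of analytic cut-off functions (see [K]), consider $G=w+i\tilde u$. Since $u$ is Lipschitz, $G$ extends to a bounded analytic function with $\operatorname{Re}G\ge1$. So $f(G^\varepsilon-1)$ is orthogonal to $h$.

Every point of the segment from $w$ to $G$ has modulus at least $w$. Therefore
$$
|f|\,|G^\varepsilon-w^\varepsilon|\le\varepsilon|f|w^{\varepsilon-1}|\tilde u|\le\varepsilon w^\varepsilon|\tilde u|.
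$$
Integrating (3.1) and using (3.2), we obtain
$$
\int\Bigl(N_1(\psi)-N_1(f)+\frac{|h|^2}4\Bigr)\ge\int w^\varepsilon\Bigl(\frac{|h|^2}8-\varepsilon|\tilde u||h|\Bigr)\ge-2\varepsilon^2\int w^\varepsilon\tilde u^2 .
$$
Pichorides' theorem [P] gives $\|\tilde u\|_q\le\cot\frac{\pi}{2q}\,\|u\|_q\le\sqrt3\,\|u\|_q$. Using $w^\varepsilon\le1+u^\varepsilon$ and Hölder's inequality,
$$
\int w^\varepsilon\tilde u^2\le\int u^2+3\int u^{2+\varepsilon}\le4\int w^\varepsilon u^2 .
$$

It remains to check that
$$
N_1(t)-N_K(t)\ge8\varepsilon^2t^\varepsilon(t-1)^2\qquad(t\ge1).
$$
Both sides vanish at $t=1$. Since $1-x^\varepsilon\ge\varepsilon(1-x)$ on $[0,1]$, the derivative of the left side is
$$
t^{1+\varepsilon}\bigl(1-\min(t,K)^{-\varepsilon}\bigr)\ge\varepsilon t^{1+\varepsilon}\min(1-1/t,\,17\varepsilon)\ge17\varepsilon^2t^\varepsilon(t-1).
$$
The derivative of the right side is at most $8(2+\varepsilon)\varepsilon^2t^\varepsilon(t-1)$, and $8(2+\varepsilon)\le17$. ∎

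**Proposition 4.** *Let $R=\sqrt d$, $0<\varepsilon\le1/(256R)$ and $\delta=128R\varepsilon^2$. Then $(2+\varepsilon,\,2+\varepsilon-\delta)$ is $d$-contractive.*

*Proof.* Put $q=2+\varepsilon$, $p=q-\delta$ and $\lambda=e^R$. Note that $\delta\le\varepsilon/2$ and $\lambda^\varepsilon\le3/2$. Define the nonnegative functions
$$
L(z)=\int_1^{|z|}s\bigl(\min(s,\lambda)^\varepsilon-1\bigr)ds,\qquad
\Gamma(z)=E_q(z)-E_p(z)=\int_1^{|z|}s\bigl(s^\varepsilon-s^{\varepsilon-\delta}\bigr)ds .
$$
Then
$$
E_q=E_2+L+\lambda^\varepsilon N_\lambda. \tag{3.3}
$$
Let $\psi$ be a trigonometric polynomial, $\varphi=P\psi$ and $h=\psi-\varphi$. We treat the three terms of (3.3) separately.

*First term.* By orthogonality,
$$
\int E_2(\psi)-\int E_2(\varphi)=\frac12\|h\|_2^2. \tag{3.4}
$$

*Second term.* As an even function on $\mathbb R$, $L$ has a Lipschitz derivative, and
$$
L''\le(1+\varepsilon)\lambda^\varepsilon-1\le M:=3\varepsilon R .
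$$
Thus $0\le L\bigl(t-L'(t)/M\bigr)\le L(t)-L'(t)^2/(2M)$. It follows that $\sqrt L$ is $\sqrt{M/2}$-Lipschitz. Hence, pointwise,
$$
L(\psi)-L(\varphi)\ge-\sqrt{2ML(\varphi)}\,|h|\ge-\frac{|h|^2}8-12\varepsilon R\,L(\varphi).
$$

Next we check that $L(t)\le3(\varepsilon/\delta)\Gamma(t)$. For $t\ge1$, convexity of $x\mapsto s^x$ gives $(s^\varepsilon-1)/\varepsilon\le(s^\varepsilon-s^{\varepsilon-\delta})/\delta$, which suffices. For $0\le t<1$,
$$
L(t)\le\varepsilon\int_t^1s|\log s|\,ds,\qquad\Gamma(t)\ge\delta\int_t^1s^2|\log s|\,ds .
$$
The mean of $s$ on $[t,1]$ with weight $s|\log s|$ is smallest at $t=0$, where it equals $4/9$. This proves the bound. Therefore
$$
\int L(\psi)-\int L(\varphi)\ge-\frac18\|h\|_2^2-\frac{36R\varepsilon^2}\delta\int\Gamma(\varphi). \tag{3.5}
$$

*Third term.* The function $\lambda^\varepsilon(N_\lambda-N_{K^d\lambda})$ vanishes on $[0,\lambda]$. At $s>\lambda$ its derivative is at most
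$$
s^{1+\varepsilon}(1-K^{-d\varepsilon})\le34d\varepsilon^2s^{1+\varepsilon},
$$
whereas $\Gamma'(s)\ge s^{1+\varepsilon}(1-e^{-\delta R})\ge\frac12\delta Rs^{1+\varepsilon}$. So this function is at most $68R\varepsilon^2\Gamma/\delta$. Lemma 3 now gives
$$
\lambda^\varepsilon\int\bigl(N_\lambda(\psi)-N_\lambda(\varphi)\bigr)\ge-\frac38\|h\|_2^2-\frac{68R\varepsilon^2}\delta\int\Gamma(\varphi). \tag{3.6}
$$

Adding (3.4)–(3.6) yields $\int E_q(\psi)-\int E_q(\varphi)\ge-\int\Gamma(\varphi)$. That is, $\int E_p(\varphi)\le\int E_q(\psi)$, and (F1) applies. ∎

*Proof of the lower bound in Theorem 2.* For $q=2+\varepsilon$, the hypothesis of Proposition 4 says that $\tau(q)\ge1+512R$. The resulting exponent $p=q-\delta$ satisfies
$$
\tau(p)-\tau(q)=\frac{2\delta}{\varepsilon(\varepsilon-\delta)}\le512R .
$$
Given any $q\in(2,\infty]$, apply this to the smaller exponent $a_{512R}(q)$. By (2.1) and (F2), the pair $(q,a_{1024R}(q))$ is $d$-contractive.

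Now let $q<2$ and $a_{1025R}(q)\ge0$. Then $\tau(q)+1024R\le-1$, so $p=a_{1024R}(q)\ge1$. By (2.1), $q'=a_{1024R}(p')$. Hence $(q,p)$ is $d$-contractive by (F3). The remaining cases, $q=2$ and $a_{1025R}(q)=-1$, are trivial. ∎

## 4. The upper bound in Theorem 2

Let $n=\lfloor d/2\rfloor\ge1$. Let $Q$ be the Fourier projection on $\mathbb T^n$ onto the frequencies $\{-1,0,1\}^n$. For a real trigonometric polynomial $u$ on $\mathbb T^n$, put
$$
\psi(z,w)=z_1w_1\cdots z_nw_n\,\bigl(1+iu(z_1\bar w_1,\dots,z_n\bar w_n)\bigr).
$$
Then $P\psi$ is given by the same formula with $Qu$ in place of $u$. Write $F_r(t)=E_r(1+it)$. If $(q,p)$ is $d$-contractive and $0\le p\le q<2$, then (F1) gives
$$
\int F_p(Qu)\le\int F_q(u)\quad\text{for all real trigonometric polynomials }u. \tag{4.1}
$$

In the next two lemmas $q=2-\varepsilon$ with $0<\varepsilon\le1/2$. We use angular coordinates and set
$$
f(\theta)=2+\cos\theta,\qquad v=\gamma\prod_{j=1}^nf(\theta_j)\quad(\gamma>0).
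$$
Then $Qv=v$.

Let $\mu_r$ be the probability measure with density proportional to $v^r$. It is a product measure and does not depend on $\gamma$. Since $0\le\log f\le\log3$, the variance of $\log v$ under $\mu_r$ is at most $n(\log3)^2/4\le n/2$. If $m$ is the mean of $\log v$, Chebyshev's inequality gives
$$
\mu_r\{|\log v-m|\le\sqrt n\}\ge\tfrac12. \tag{4.2}
$$
We can prescribe $m$ freely by choosing $\gamma$.

Two integrations by parts show that, for smooth $\Phi$,
$$
\int\Phi(\cos\theta)\cos2\theta=\frac13\int\Phi''(\cos\theta)\sin^4\theta. \tag{4.3}
$$

**Lemma 5.** *There is an absolute constant $T\ge1$ such that (4.1) fails for $p=0$ whenever $\varepsilon=T/\sqrt n\le1/2$.*

*Proof.* Let $g=f+x\cos2\theta$ with $0\le x\le1/2$, so that $g\ge1/2$. By Taylor's formula and (4.3),
$$
\int g^q\le\int f^q-x\,\frac{q\varepsilon(1-\varepsilon)}3\int f^{-1-\varepsilon}\sin^4\theta+2x^2 .
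$$
Take $x$ to be a small absolute multiple of $\varepsilon$. Then $\int g^q\le e^{-c_1\varepsilon^2}\int f^q$ with an absolute constant $c_1>0$.

Let $u=\gamma\prod_jg(\theta_j)$, so that $Qu=v$. Since $F_q(t)\le|t|^q$,
$$
\int F_q(u)\le e^{-c_1T^2}\int v^q .
$$
Choose $\gamma$ so that $\log v$ has mean $-\sqrt n$ under $\mu_q$. Where $e^{-2\sqrt n}\le v\le1$, we have $F_0(v)\ge v^2/4\ge e^{-2T}v^q/4$. Also $F_0\ge0$ everywhere. By (4.2),
$$
\int F_0(v)\ge\frac{e^{-2T}}8\int v^q .
$$
It suffices to choose $T$ with $e^{-c_1T^2}<e^{-2T}/8$. ∎

**Lemma 6.** *With $T$ as in Lemma 5, there is an absolute constant $c_2>0$ with the following property. If $\varepsilon\sqrt n\le T$, $0\le p\le q$, and (4.1) holds, then $q-p\ge c_2\varepsilon^2\sqrt n$.*

*Proof.* Choose $\gamma$ so that $\log v$ has mean $\sqrt n$ under $\mu_2$. Consider the trigonometric polynomial
$$
k=\sum_{j=1}^n\frac{v\cos2\theta_j}{f(\theta_j)} .
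$$
We have $Qk=0$. The summands are orthogonal and bounded by $v$ in modulus, so $\|k\|_2^2\le n\|v\|_2^2$.

Direct differentiation gives
$$
F_q''(t)=\frac{1+(1-\varepsilon)t^2}{(1+t^2)^{1+\varepsilon/2}}\le1,\qquad
F_q'''(t)=-\frac{\varepsilon t\,\bigl(3+(1-\varepsilon)t^2\bigr)}{(1+t^2)^{2+\varepsilon/2}} .
$$
Thus $-t^3F_q'''(t)$ is nonnegative, and it is at least $\varepsilon t^{2-\varepsilon}/8$ for $t\ge1$. The factor $v/f(\theta_j)$ does not depend on $\theta_j$, so (4.3) yields
$$
A:=-\int F_q'(v)k=\frac13\sum_{j=1}^n\int\bigl(-v^3F_q'''(v)\bigr)\frac{\sin^4\theta_j}{f(\theta_j)^3}.
$$

Each marginal of $\mu_2$ has density at most $2$. Together with (4.2), this shows that for an absolute $\eta>0$ and each $j$, the set
$$
\{1\le v\le e^{2\sqrt n},\ |\sin\theta_j|\ge\eta\}
$$
has $\mu_2$-measure at least $1/4$. On this set $v^{-\varepsilon}\ge e^{-2T}$. Hence $A\ge c_3n\varepsilon\|v\|_2^2$ with an absolute $c_3>0$.

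Take $u=v+c_3\varepsilon k$. By (4.1) and $F_q''\le1$,
$$
\int F_p(v)\le\int F_q(u)\le\int F_q(v)-\frac12c_3^2n\varepsilon^2\|v\|_2^2. \tag{4.4}
$$
On the other hand, for $t>0$ and $\rho=\sqrt{1+t^2}$,
$$
F_q(t)-F_p(t)\le(q-p)\int_1^\rho s\log s\,ds\le\frac{q-p}2\,t^2(1+|\log t|).
$$
Since $\int|\log v|\,d\mu_2\le2\sqrt n$, we get
$$
\int\bigl(F_q(v)-F_p(v)\bigr)\le\frac32(q-p)\sqrt n\,\|v\|_2^2 .
$$
Comparing this with (4.4) proves the lemma. ∎

*Proof of the upper bound in Theorem 2.* By (F2) and (F4), every $d$-contractive pair has $p\le a_1(q)$. This settles $q=2$. By (2.1) and (F3), it remains to show that
$$
\tau(p)-\tau(q)\ge c\sqrt d \tag{4.5}
$$
for every $d$-contractive pair with $q=2-\varepsilon<2$. The bound $p\le a_1(q)$ gives $\tau(p)-\tau(q)\ge1$, which suffices for bounded $d$.

So assume $n\ge4T^2$. Lemma 5 and (F2) force $\varepsilon<T/\sqrt n\le1/2$. Lemma 6 then gives $q-p\ge\delta_0:=c_2\varepsilon^2\sqrt n$. Decreasing $c_2$, we may assume $c_2T\le1$, so that $\delta_0\le\varepsilon$. Then
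$$
\tau(p)-\tau(q)\ge\frac2\varepsilon-\frac2{\varepsilon+\delta_0}\ge\frac{\delta_0}{\varepsilon^2}=c_2\sqrt n .
$$
This proves (4.5) and completes the proof of Theorem 2. ∎

## 5. Stability in one variable

In this section $1<q<2$ and $p=a_1(q)$, so $0<p<q$. Put
$$
B(z,w)=E_q(z+\bar w)-E_p(z),\qquad V(\zeta)=\inf_{a>0}\bigl\{E_q(a+\zeta/a)-E_p(a)\bigr\}.
$$
We use the following result. It is contained in [FL, Lemmas 2.1 and 3.1 and their proofs], where the function is $pV$; see also [C, Section 2].

> **Theorem (Fu–Li).** The function $V$ is smooth, $V(0)=0$, and $\Delta V>0$ on $\mathbb C\setminus\{0\}$. Also $B(z,w)\ge V(zw)$ on $\mathbb C^2$. The infimum defining $V$ is attained at the unique critical point with $a^2>|\zeta|$, and this critical point is nondegenerate.

By the last assertion and the implicit function theorem, $V$ is jointly smooth in $(q,\zeta)$.

**Lemma 7.** *Let $J\subset(1,2)$ be compact and let $\eta>0$. There is $c>0$ such that, for all $q\in J$ and all trigonometric polynomials $\psi$ on $\mathbb T$,*
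$$
\int\bigl(E_q(\psi)-E_p(P\psi)\bigr)\ge c\int_{\{\sigma\ge\eta\}}\sigma^q,\qquad\text{where }\sigma=\bigl||\psi|-1\bigr|+|\psi-P\psi| .
$$

*Proof.* All choices below are uniform in $q\in J$. On $\mathbb C^2$, put
$$
\sigma=\bigl||z+\bar w|-1\bigr|+|w|,\qquad G(z,w)=B(z,w)-V(zw)\ge0 .
$$
Note that $1+\sigma\asymp1+|z|+|w|$. In formulas on $\mathbb C^2$, functions of $\zeta$ are evaluated at $\zeta=zw$.

As in [P] and [HV], let $\Omega(re^{i\theta})=r^{q/2}\cos(q\theta/2)$ for $|\theta|\le\pi$. This function is harmonic off $(-\infty,0]$. Near the negative axis it is the maximum of two harmonic branches. So it is subharmonic and locally Lipschitz on $\mathbb C\setminus\{0\}$.

On the set $|z|+|w|=1$, the quantity $z+\bar w$ vanishes only where $zw=-1/4$, and there $\Omega<0$. By compactness and homogeneity, there are $b,c_0>0$ with
$$
\frac{|z+\bar w|^q}q-b\,\Omega(zw)\ge c_0(|z|+|w|)^q. \tag{5.1}
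$$

Let $A\ge0$ and $0<\rho\le1$ be parameters. Let $\chi:\mathbb C\to[0,1]$ be smooth, equal to $0$ for $|\zeta|\le\rho/2$ and to $1$ for $|\zeta|\ge\rho$. Set
$$
W=\chi\cdot(b\Omega-V-A).
$$
We claim that the parameters can be chosen so that
$$
G-W\ge c\,\sigma^q\,\mathbf 1_{\{\sigma\ge\eta\}}\quad\text{on }\mathbb C^2. \tag{5.2}
$$

First write
$$
G-W=(B-b\Omega)+\chi A+(1-\chi)(b\Omega-V).
$$
The last term is bounded independently of $A$ and $\chi$. By (5.1) and $\min_J(q-p)>0$, there is $M>\eta$, independent of $A$ and $\chi$, such that (5.2) holds for $\sigma\ge M$.

Next choose $A$ so that $A+V-b\Omega\ge1$ for $\sigma\le M$. On that set $G-W\ge G+\chi\ge0$.

Finally, $G>0$ wherever $zw=0$ and $\sigma>0$. Indeed,
$$
G(z,0)=E_q(z)-E_p(z),\qquad G(0,w)\ge\frac1p-\frac1q .
$$
By compactness we may choose $\rho$ so that $G>0$ whenever $\eta\le\sigma\le M$ and $|zw|\le\rho$. Then $G+\chi$ has a positive minimum on $\{\eta\le\sigma\le M\}$. This proves (5.2).

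For $0<\alpha\le1/2$, put $U=V+\alpha W$. In the sense of distributions,
$$
\Delta U=(1-\alpha\chi)\Delta V+\alpha b\chi\Delta\Omega+\alpha\bigl[2\nabla\chi\cdot\nabla(b\Omega-V)+(b\Omega-V-A)\Delta\chi\bigr].
$$
The bracket is bounded and supported in the annulus $\rho/2\le|\zeta|\le\rho$, where $\Delta V$ has a positive minimum. So $U$ is subharmonic for small $\alpha$. Also $U(0)=0$ and
$$
B-U=G-\alpha W\ge\alpha(G-W).
$$

Write $\psi=f+\bar g$, where $f,g$ are analytic polynomials and $g(0)=0$. Then $\int U(fg)\ge U(0)=0$. Integrating the last display at $(z,w)=(f,g)$ and using (5.2) proves the lemma. ∎

## 6. Proof of Theorem 1

Fix $d\ge3$ and $q_0\in[\frac{2d}{d+1},2)$. Since $d\ge3$, we can choose $s$ with
$$
0\le a_d(q_0)<s<a_2(q_0).
$$
Choose a compact interval $J\subset(4/3,2)$, with $q_0$ in its interior, such that $s<a_2(q)$ on $J$. Constants in this section depend only on $d$, $s$ and $J$.

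The proof rests on a dichotomy. Either a second-order expansion shows that $\psi$ reaches the exponent $s$, or one coordinate projection does better than the one-variable bound.

**Proposition 8.** *There is $\delta>0$, with $a_1(q)+\delta<q$ on $J$, such that for every $q\in J$ and every trigonometric polynomial $\psi$ on $\mathbb T^d$, at least one of the following holds:*

(a) $\int E_s(P\psi)\le\int E_q(\psi)$;

(b) $\int E_{a_1(q)+\delta}(P_j\psi)\le\int E_q(\psi)$ *for some $j$.*

*Proof.* Note that $q'$ ranges over a compact subset of $(2,4)$. For $r\in\{2,q'\}$, let
$$
\Theta_r(z)=\min(|z|^r,|z|^q).
$$
Then $\Theta_r(z+w)\le16\bigl(\Theta_r(z)+\Theta_r(w)\bigr)$. Let $S$ be $I-P_j$ or a product of coordinate projections. Splitting $g$ at height $1$, and using the boundedness of $S$ on $L^r$ and $L^q$, gives
$$
\int\Theta_r(Sg)\le C\int\Theta_r(g). \tag{6.1}
$$

Put $\varphi=P\psi$, $h=\psi-\varphi$ and $h_j=(I-P_j)\psi=(I-P_j)h$. Define
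$$
\sigma=\bigl||\psi|-1\bigr|+|h|,\qquad\sigma_j=\bigl||\psi|-1\bigr|+|h_j|,\qquad X=\int\Theta_2(\sigma),\qquad Y=\int\Theta_{q'}(\sigma).
$$
Clearly $Y\le X$. From (6.1) and the identity
$$
I-P=\sum_{j=1}^dP_1\cdots P_{j-1}(I-P_j), \tag{6.2}
$$
we obtain
$$
\int\Theta_2(\sigma_j)\le CX,\qquad\int\Theta_{q'}(\sigma_j)\le CY,\qquad Y\le C\sum_j\int\Theta_{q'}(\sigma_j). \tag{6.3}
$$

**Step 1: truncation.** Let $\psi^\sharp=\psi\mathbf 1_{\{|\psi|>2\}}$ and $\psi^\flat=\psi-\psi^\sharp$. Put
$$
b=P\psi^\sharp,\qquad k=(I-P)\psi^\flat,\qquad k_j=(I-P_j)\psi^\flat .
$$
Where $|\psi|>2$, we have $\sigma>1$ and $|\psi|\le2\sigma$. Hence
$$
\int|\psi^\sharp|^q+\int|b|^q\le CY. \tag{6.4}
$$
Since $k_j=h_j-(I-P_j)\psi^\sharp$, it follows that $\int\Theta_2(k_j)\le CX$ and $\int\Theta_{q'}(k_j)\le CY$.

We now use an orthogonality relation from [MS]. The functions $\psi^\flat-k_j$ and $\bar k_j$ lie in $L^4$. In the variable $z_j$, their frequencies are nonnegative and positive, respectively. Therefore
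$$
\int(\psi^\flat-k_j)^2\,\bar k_j^{\,2}=0 .
$$
Expanding and using $|\psi^\flat|\le2$ gives
$$
\int|k_j|^4\le4\int\bigl(|k_j|^2+|k_j|^3\bigr)\le\frac12\int|k_j|^4+C\int\Theta_2(k_j).
$$
So $\int|k_j|^4\le CX$.

Let $\beta=\min_J(4-q')>0$. For $M\ge1$ and $t\ge0$ we have $t^{q'}\le M^3\Theta_{q'}(t)+M^{-\beta}t^4$. By (6.2),
$$
\int|k|^{q'}\le C\sum_j\int|k_j|^{q'}\le C\bigl(M^3Y+M^{-\beta}X\bigr). \tag{6.5}
$$

**Step 2: there is $\gamma>0$ such that $Y\le\gamma X$ implies (a).** Let
$$
\varphi^\flat=P\psi^\flat=\varphi-b=\psi^\flat-k .
$$
We claim that, pointwise,
$$
E_q(\psi)-E_s(\varphi)-\operatorname{Re}(\varphi^\flat\bar h)\ge c\,\Theta_2(\sigma)-C\bigl(\Theta_{q'}(\sigma)+|b|^q+|k|^{q'}\bigr). \tag{6.6}
$$

Consider first a point where $\sigma$ is small. After a common rotation, $\varphi=1+x$ and $h=y+it$, with $x,y,t$ real and $x^2+y^2+t^2\asymp\sigma^2$. Taylor expansion gives
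$$
E_q(\psi)-E_s(\varphi)-\operatorname{Re}(\varphi\bar h)=\frac12\Bigl[(q-s)x^2+2(q-2)xy+(q-1)y^2+t^2\Bigr]+O(\sigma^3).
$$
This quadratic form is positive definite exactly when
$$
s<q-\frac{(q-2)^2}{q-1}=4-q'=a_2(q),
$$
which holds throughout $J$. So there is $\sigma_0\in(0,1]$ such that the expression is at least $c\sigma^2$ when $\sigma\le\sigma_0$. Replacing $\varphi\bar h$ by $\varphi^\flat\bar h$ changes it by at most $|b|\sigma\le|b|^q+\sigma^{q'}$. This proves (6.6) where $\sigma\le\sigma_0$.

Where $\sigma>\sigma_0$, each of $1$, $\sigma$, $\sigma^q$ and $\Theta_2(\sigma)$ is at most $C\Theta_{q'}(\sigma)$. There (6.6) follows from
$$
E_q(\psi)\ge-1,\qquad E_s(\varphi)\le E_q(\varphi)\le(1+\sigma)^q,\qquad|\varphi^\flat h|\le(2+|k|)\sigma\le2\sigma+\sigma^q+|k|^{q'} .
$$

Now integrate (6.6). Since $\int\varphi^\flat\bar h=0$, the bounds (6.4) and (6.5) give
$$
\int\bigl(E_q(\psi)-E_s(\varphi)\bigr)\ge cX-C\bigl(M^3Y+M^{-\beta}X\bigr).
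$$
Choose $M$ large and then $\gamma$ small. The right side is then nonnegative whenever $Y\le\gamma X$.

**Step 3: $Y>\gamma X$ implies (b).** For $0<\eta\le1$,
$$
\Theta_{q'}(t)\le\eta^{q'-2}\Theta_2(t)+t^q\mathbf 1_{\{t\ge\eta\}} .
$$
By (6.3),
$$
\gamma X<Y\le C\eta^{q'-2}X+C\sum_j\int_{\{\sigma_j\ge\eta\}}\sigma_j^q .
$$
Fix $\eta$ so that $C\eta^{q'-2}\le\gamma/2$ on $J$. Then one of the last integrals is at least $cX$. Apply Lemma 7 in the corresponding variable $z_j$ and integrate over the others. With $p=a_1(q)>1$, this gives
$$
\int\bigl(E_q(\psi)-E_p(P_j\psi)\bigr)\ge cX. \tag{6.7}
$$

For $0<\delta\le\frac12\min_J(q-p)$ and $t\ge0$, we have
$$
E_{p+\delta}(t)-E_p(t)=\int_1^tx^{p-1}(x^\delta-1)\,dx\le C\delta\,\Theta_2(t-1).
$$
Indeed, for $t\le2$ the integrand is bounded in modulus by $C\delta|\log x|$. For $t\ge2$ the integral is at most $\delta t^{p+\delta}\log t\le C\delta t^q$.

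Since $\bigl||P_j\psi|-1\bigr|\le\sigma_j$, it follows from (6.3) that
$$
\int\bigl(E_{p+\delta}(P_j\psi)-E_p(P_j\psi)\bigr)\le C\delta X .
$$
For a sufficiently small $\delta$, independent of $\psi$ and $q$, this and (6.7) give (b). ∎

*Proof of Theorem 1.* Choose $q_1\in J$ with $q_1<q_0$, so close to $q_0$ that
$$
r:=a_1(q_1)+\delta>a_1(q_0)\ge\frac{2(d-1)}d .
$$
Apply Proposition 8 with $q=q_1$. In case (b), apply (F4) and (F1) in the remaining $d-1$ variables to get
$$
\int E_{a_{d-1}(r)}(P\psi)\le\int E_r(P_j\psi)\le\int E_{q_1}(\psi).
$$
So in both cases $\int E_{p_1}(P\psi)\le\int E_{q_1}(\psi)$, where $p_1=\min\{s,a_{d-1}(r)\}$. By (2.1),
$$
a_{d-1}(r)>a_{d-1}(a_1(q_0))=a_d(q_0).
$$
Thus, for each $q_0\in[\frac{2d}{d+1},2)$,
$$
\text{there is a $d$-contractive pair }(q_1,p_1)\text{ with }q_1<q_0\text{ and }p_1>a_d(q_0). \tag{6.8}
$$
By (F2), this proves $\mathfrak p_d(q_0)>a_d(q_0)$. Taking $q_0=2d/(d+1)$ gives $\mathfrak q(d)<2d/(d+1)$.

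Finally, let $2<q\le\infty$ and put $q_0=a_d(q)'$. By (2.1), $q_0\in(\frac{2d}{d+1},2)$ and $a_d(q_0)=q'$. By (6.8), the pair $(q_1,q')$ is $d$-contractive for some $q_1<q_0$. Then (F3) gives
$$
\mathfrak p_d(q)\ge q_1'>q_0'=a_d(q). \qquad∎
$$

## References

[BLS] O. F. Brevig, A. Llinares and K. Seip, *Critical exponents of the Riesz projection*, arXiv:2402.09787.

[BOSZ] O. F. Brevig, J. Ortega-Cerdà, K. Seip and J. Zhao, *Contractive inequalities for Hardy spaces*, Funct. Approx. Comment. Math. 59 (2018), 41–56; arXiv:1706.00738.

[C] L. M. Castaño-Marín, *Extremizers for contractive Riesz projections*, arXiv:2611.39244.

[FL] X. Fu and D. Li, *On the contractivity of the Riesz projection*, arXiv:2609.08603.

[HV] B. Hollenbeck and I. E. Verbitsky, *Best constants for the Riesz projection*, J. Funct. Anal. 175 (2000), 370–392.

[K] S. V. Kislyakov, *Interpolation of $H^p$-spaces: some recent developments*, Israel Math. Conf. Proc. 13 (1999), 102–140.

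[KQSS] S. Konyagin, H. Queffélec, E. Saksman and K. Seip, *Riesz projection and bounded mean oscillation for Dirichlet series*, Studia Math. 262 (2022), 121–149; arXiv:2005.11951.

[KY] L. V. Kovalev and X. Yang, *Near-isometric duality of Hardy norms with applications to harmonic mappings*, J. Math. Anal. Appl. 487 (2020), 124040.

[MS] J. Marzo and K. Seip, *$L^\infty$ to $L^p$ constants for Riesz projections*, Bull. Sci. Math. 135 (2011), 324–331.

[P] S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972), 165–179.
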